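\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ve}{V_{eff}}
\newcommand{\Vq}{V_{q\bar q}}

\begin{document}

\begin{center}
\large\bf Confinement, Cornell-type potentials and screening bounds\\ in holographic RG flows at zero and finite temperature
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study rectangular timelike Wilson loops in 5d dilaton gravity for a class of single-well potentials. It contains the integrable two-exponential model of {\tt arXiv:1803.06764} and {\tt arXiv:1906.12316} and non-integrable deformations of it. At $T=0$ we determine all confining RG flows. Every model of the class has a confining flow with an AdS UV fixed point. Its string is unique and stable at each distance $\ell$, and the force lies between $\max(\sigma,\kappa/\ell^2)$ and the Cornell force $\sigma+\kappa/\ell^2$. In one case we obtain the quark-antiquark potential in closed form. At $T>0$ we prove that no black brane of the class confines. Finally, for an arbitrary dilaton potential, we prove that in a deconfined plasma whose coupling grows towards the IR the screening length is at least that of $\mathcal N=4$ SYM, for all velocities and orientations of the pair. This bound was conjectured by Ewerz and Schade.
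\end{abstract}

\section{Introduction}

The holographic duality \cite{AdSCFT} turns questions about strongly coupled gauge theories into problems of classical geometry. A renormalization group flow is described by a domain wall \cite{dBVV}, whose scale factor measures the energy and whose dilaton gives the running coupling. Bottom-up models of this kind reproduce many features of QCD \cite{GKN}.

Aref'eva, Golubtsova and Policastro \cite{AGP} integrated the 5d model with the potential $C_1e^{2k\phi}+C_2e^{32\phi/(9k)}$ by reducing it to the $A_1\times A_1$ Toda chain. Golubtsova and Nguyen \cite{GN} probed the solutions built from hyperbolic functions by Wilson loops at long distances. Using the asymptotics and plots of an effective potential, they found that the so-called middle solution confines for $k<2/3$, whereas the right solution, the solution with an AdS boundary and the black branes do not. They left open whether the model can give the Cornell potential and whether its strings are stable.

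The holographic Wilson loop is computed by a string hanging from the boundary \cite{Wilson}. Kinar, Schreiber and Sonnenschein \cite{KSS} showed that a positive minimum of the effective potential gives an area law, and estimated the corrections. Avramis, Sfetsos and Siampos \cite{ASS} related longitudinal instabilities to critical points of the distance as a function of the turning point, see also \cite{AS}. In a given background one still has to decide whether such points exist. They do in some walking geometries \cite{NPR}. Confinement driven by a dilaton running away from AdS is known for a constant potential \cite{GubserKS}.

In a plasma the connected string exists only up to a screening length $\ell_s$ \cite{thermal}, which depends on the velocity $v$ of the pair and on its angle $\vartheta$ to the velocity \cite{LRW}. Ewerz and Schade \cite{ES} found numerically in several families of models that
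\be\label{ESbound}
\ell_s(T,v,\vartheta)\ \ge\ \ell_s^{\mathcal N=4}(T,v,\vartheta),
\ee
and conjectured this for all theories with gravity duals. The analytic support known to us is of first order in the deformation of AdS \cite{ES,Schade}. For a different observable, the drag force, bounds have recently been derived from the null energy condition \cite{Ageev}.

In this work we treat all distances and all RG flows, and we do not rely on integrability. We give a necessary and sufficient condition for confinement in a class of single-well potentials. It shows that there is always a confining flow with an AdS boundary. In the model of \cite{AGP,GN} this is a trigonometric solution, and it confines for all $0<k<4/3$. We show that its potential is of Cornell type and that its strings, as well as those of the middle solution, are unique and stable. This answers the two questions above. At finite temperature we prove deconfinement and an upper bound on $\ell_s$. We then prove (\ref{ESbound}) non-perturbatively, for any dilaton potential, provided the coupling does not decrease towards the horizon. An example shows that this proviso cannot be dropped.

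In Sec.~\ref{S2} we define the models and classify their UV boundaries. Sec.~\ref{S3} deals with zero temperature and Sec.~\ref{S4} with finite temperature. Two estimates are given in Appendices~\ref{AppA} and \ref{AppB}.

\section{The setup}\label{S2}
\subsection{The holographic model}

We consider the action
\be
\mathcal S=\frac1{16\pi G_5}\int d^5x\sqrt{|g|}\Big(R-\frac43(\partial\phi)^2-V(\phi)\Big)+G.H.
\ee
and put $\nu=\frac38V'/V$ wherever $V<0$. Except in Sec.~\ref{S42}, $V$ is a smooth function with two properties.
\begin{itemize}
\item[(A)] It has a single critical point $\phi_0$, with $V(\phi_0)=-12/L^2$ and $V''(\phi_0)>0$. It is negative for $\phi<\phi_0$ and positive for large $\phi$.
\item[(B)] The function $\nu$ strictly decreases on $(-\infty,\phi_0)$. As $\phi\to-\infty$ one has $\nu=a+O(e^{\epsilon\phi})$ for some $\epsilon>0$, where $a=3k/4$ and $0<k<4/3$.
\end{itemize}
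Thus wherever $V<0$ we have $\nu<a$, and $\nu$ has the sign of $\phi_0-\phi$. The class contains all finite sums
\be\label{sums}
V=C_1e^{2k\phi}+\sum_{j\ge2}C_je^{2k_j\phi},\qquad C_1<0<C_j,\quad k_j>k.
\ee
Indeed, write $V=-e^{2k\phi}(|C_1|-S)$ with $S,S',S''>0$. Where $V<0$, the function $\nu=a-\frac38S'/(|C_1|-S)$ falls from $a$ to $-\infty$ with negative derivative. Where $V\ge0$ one has $V'>0$.

We take the metric
\be\label{metric}
ds^2=e^{2\A(w)}\big(-f(w)dt^2+d\vec x^{\,2}\big)+\frac{dw^2}{f(w)} .
\ee
A coordinate used as a subscript denotes a derivative. With $H=\A_w$ the field equations are
\begin{gather}
H_w=-\tfrac49\phi_w^2,\qquad f_w=2\mu e^{-4\A},\label{eom1}\\
(fe^{4\A}\phi_w)_w=\tfrac38e^{4\A}V',\qquad \tfrac43f\phi_w^2=V+12fH^2+3f_wH.\label{eom2}
\end{gather}
By an RG flow we mean a solution with a UV boundary, at which $\A\to+\infty$ and $f\to1$, continued inwards as far as possible. At $T=0$ one has $f=1$. At $T>0$ the solution ends at a regular horizon, $f=0$, $\A=\A_h$, and $\mu=2\pi Te^{3\A_h}$. Since $\A$ is concave, the boundary lies at infinite $w$, say $w=+\infty$. Then $H$ is positive everywhere and bounded near the boundary.

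We also use the harmonic coordinate, $du=-e^{-4\A}dw/f$, and denote $d/du$ by a dot. In this coordinate
\be\label{harm}
\ddot\A=-\tfrac13fe^{8\A}V,\qquad \ddot\phi=\tfrac38fe^{8\A}V',\qquad \dot f=-2\mu f .
\ee
By (A), $\ddot\phi$ has the sign of $\phi-\phi_0$. Therefore $|\phi-\phi_0|$ is a convex function of $u$.

Following \cite{GKN}, we introduce $X=\phi_w/(3H)$, and we put $\tau=-\A$. At $T=0$ one has $V=-12H^2(1-X^2)$, so $|X|<1$ is equivalent to $V<0$. In this region
\be\label{flow}
\frac{d\phi}{d\tau}=-3X,\qquad \frac{dX}{d\tau}=4(1-X^2)(X+\nu),\qquad \frac{d\log H}{d\tau}=4X^2 .
\ee
A solution cannot end at finite $\tau$ while $|X|<1$, because $\phi$, $\phi_w$ and $\log H$ then stay bounded.

\subsection{Boundaries of the holographic RG flows}\label{S22}

By convexity, $\phi$ has a finite or infinite limit at the boundary. If the limit were $+\infty$, the second equation in (\ref{eom2}) would keep $\phi_w^2$ away from zero, and $H$ would become negative. Suppose it is finite and different from $\phi_0$. Since $H$ is bounded, $\int^we^{4\A}dw$ grows at least as fast as $e^{4\A}$. The first equation in (\ref{eom2}) then keeps $|\phi_w|$ away from zero, which is again a contradiction. Hence at any temperature the limit is $\phi_0$ or $-\infty$. Let us describe both cases at $T=0$.

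{\bf The AdS boundary}, $\phi\to\phi_0$. By (\ref{eom2}) $\phi_w^2$ has a limit, which must vanish. So $H\to1/L$ and $X\to0$. The point $(\phi_0,0)$ is a saddle of (\ref{flow}) with eigenvalues $\Delta>4$ and $4-\Delta$, where
\be
\Delta(\Delta-4)=\tfrac38L^2V''(\phi_0).
\ee
The flow lies on the one-dimensional unstable manifold, and $X=O(e^{\Delta\tau})$. Up to rescaling of $t,\vec x$ there are thus three flows: pure AdS, a \emph{descending} flow with $\phi<\phi_0$, $X>0$, and an \emph{ascending} flow with $\phi>\phi_0$, $X<0$. These signs persist by the convexity of $|\phi-\phi_0|$. The last two flows are driven by the expectation value of an irrelevant operator, cf.~\cite{KNP}.

{\bf The Chamblin--Reall boundary} \cite{CR}, $\phi\to-\infty$. Here $|X|<1$ and $d(\operatorname{artanh}X)/d\A=-4(X+\nu)$ with $\nu\to a<1$, so $X\to-a$. By (B), $\nu-a$ then decays exponentially in $\A$, and by Gronwall's inequality so does $X+a$.

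In both cases (\ref{flow}) gives
\be\label{UV}
\phi=-3a_0\A+{\rm const}+o(1),\qquad \log H=-4a_0^2\A+{\rm const}+o(1),
\ee
where $a_0=0$ for the AdS boundary and $a_0=a$ for the Chamblin--Reall one.

\subsection{The integrable case}

The model of \cite{AGP,GN} is (\ref{sums}) with two terms and $k_2=16/(9k)$. It has $\Delta=8$. At $T=0$ the equations for $F_1=e^{-4\A-k\phi}$ and $F_2=e^{-4\A-k_2\phi}$ decouple, and these functions are hyperbolic, linear or trigonometric in $u$ \cite{AGP}. Only the first type was considered in \cite{GN}. Its middle solution runs from a zero of $F_1$, which is a Chamblin--Reall boundary, to a zero of $F_2$, where $\phi\to+\infty$. Along the way $F_2$ decreases.

The trigonometric solutions of \cite{AGP} starting at a zero of $F_1$ can be written as
\begin{gather}
ds^2=L^2\Big[\Lambda^2\Omega^2(-dt^2+d\vec x^{\,2})+\frac{\Omega^8}{16}d\theta^2\Big],\qquad
\phi=\phi_0+\frac{3a}{4(1-a^2)}\log\frac{S_1}{S_2},\label{trig}\\
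\Omega=\big(S_2^{a^2}/S_1\big)^{\frac1{4(1-a^2)}},\qquad S_1=\frac{\sin a\theta}a,\qquad S_2=\sin(\theta+\delta),\nonumber
\end{gather}
with $\Lambda>0$, $0\le\delta<\pi$ and $0<\theta<\pi-\delta$. Since $a<1$, $S_2$ vanishes before $S_1$ does, so $\phi\to+\infty$ in the IR. For $\delta>0$ the boundary $\theta=0$ is of Chamblin--Reall type. For $\delta=0$ we get the ascending AdS flow. Replacing $\sin$ by $\sinh$ at $\delta=0$ gives the descending flow, which is the one studied in \cite{GN}.

\section{Wilson loops in holographic RG flows at zero temperature}\label{S3}

We set $2\pi\alpha'=1$. As in \cite{GN}, the string moves in the metric (\ref{metric}) multiplied by $e^{4\phi/3}$. At any temperature the Nambu--Goto energy of a static string is
\be\label{energy}
\int \Ve\sqrt{dx^2+dz^2},\qquad \Ve=e^h=\sqrt f\,e^{2\A+4\phi/3},\qquad dz=-\frac{e^{-\A}dw}{\sqrt f}.
\ee
A string that is not a straight radial line has the first integral
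\be\label{first}
\Ve=c\sqrt{1+z_x^2},\qquad c>0 .
\ee
Suppose that $\Ve\to\infty$ at the boundary and that $h_z<0$ down to the turning point $z_*$, where $\Ve=c$. Regard $G=1/|h_z|$ as a function of $\Ve$. The substitution $\Ve=c/\cos\psi$ brings the distance between the quarks to the form
\be\label{length}
\ell(c)=2\int^{z_*}\frac{c\,dz}{\sqrt{\Ve^2-c^2}}=2\int_0^{\pi/2}G\Big(\frac c{\cos\psi}\Big)d\psi .
\ee
At $T=0$ one has $d\tau/dz=He^\A$, and for $|X|<1$ the system (\ref{flow}) gives
\be\label{hz}
h_z=-2He^\A(1+2X),\qquad h_{zz}=2H^2e^{2\A}\Big[(1-4X^2)(1+2X)-2\frac{dX}{d\tau}\Big].
\ee
The first formula holds for all $X$. The critical points of $\Ve$ are thus the points with $X=-1/2$, as is known from \cite{GKN}.

\subsection{The confining flows}\label{S31}

There are three cases.
\begin{enumerate}
\item {\bf Chamblin--Reall boundary with $k\ge2/3$.} By (\ref{UV}), near the boundary
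\be\label{UV2}
\Ve\simeq{\rm const}\cdot e^{2(1-2a_0)\A},\qquad dz/d\tau\simeq{\rm const}\cdot e^{-(1-4a_0^2)\A}.
\ee
For $k>2/3$ we get $\Ve\to0$, which contradicts (\ref{first}). For $k=2/3$, $\Ve$ is bounded, so $|dx/dz|\ge c/\Ve$ stays away from zero, while the range of $z$ is infinite. In neither case does a string (\ref{first}) end on the boundary at finite $x$.

For all other flows $a_0<1/2$. Then the boundary can be placed at $z=0$, and there $\Ve\to\infty$ and $G\to0$.

\item {\bf The other flows with $\phi\le\phi_0$ everywhere.} Here $V<0$, so $\tau$ runs to $+\infty$. For an AdS boundary $X\ge0$. For a Chamblin--Reall boundary $X>-a$. Indeed, once $X\le-a$ we have $X+\nu<0$, so $X$ would stay below $-a$ and $\phi$ would pass $\phi_0$. Hence $dh/d\tau\le-2(1-2a_0)$, and $\Ve$ decreases to zero. For any $\epsilon>0$, a rectangular curve with its bottom at $\Ve=\epsilon$ has renormalized energy $\epsilon\ell+O(1)$. There is no area law.

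\item {\bf The other flows with $\phi>\phi_0$ somewhere.} There is a point with $\phi>\phi_0$ and $X<0$. Near the boundary $X>-1/2$. If this held along the whole flow, then beyond that point we would have $\nu<0$ and $dX/d\tau<3X<0$ for all $\tau$, which is absurd. So $X$ reaches $-1/2$.

At every point with $X=-1/2$ one has $dX/d\tau=3(\nu-\frac12)<0$. Indeed, $\nu<a<1/2$ for a Chamblin--Reall boundary, and $\nu<0$ on the ascending AdS flow. The value $-1/2$ is therefore taken exactly once. Hence $\Ve$ has a single critical point $z_{min}$. It is a global minimum, with
\be
\sigma=\Ve(z_{min})>0,\qquad m^2=h_{zz}(z_{min})>0 .
\ee
\end{enumerate}

Let us compute the potential in the third case. We define $\Vq(\ell)$ as the infimum of (\ref{energy}) over all curves joining two boundary points at distance $\ell$. The divergence is removed by cutting the curve at $z=\epsilon$ and subtracting $2\int_\epsilon^{z_{min}}\Ve\,dz$.

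Take any such curve, and let $c\ge\sigma$ be the least value of $\Ve$ on it. The curve reaches the point $z_*\le z_{min}$ where $\Ve=c$, so it covers $(0,z_*)$ at least twice. By the Cauchy--Schwarz inequality,
\be
\Ve\sqrt{dx^2+dz^2}\ge c\,|dx|+\sqrt{\Ve^2-c^2}\,|dz| .
\ee
Its energy is thus at least $c\ell+J(c)$, where
\be
J(c)=2\int_0^{z_*}\Big(\sqrt{\Ve^2-c^2}-\Ve\Big)dz-2\int_{z_*}^{z_{min}}\Ve\,dz,\qquad \frac{dJ}{dc}=-\ell(c).
\ee
Equality holds for the string (\ref{first}) if $\ell(c)=\ell$.

By (\ref{length}), $\ell(c)$ is continuous for $c>\sigma$ and vanishes as $c\to\infty$. Taylor expansion at $z_{min}$ gives $G=\frac\sigma m(\Ve^2-\sigma^2)^{-1/2}+O(1)$. The remainder is bounded for all $\Ve>\sigma$, because $G\to0$ at the boundary. Integrating, we find
\be\label{loglaw}
\ell(c)=\frac1m\log\frac{c+\sigma}{c-\sigma}+O(1).
\ee
So $c\ell+J(c)$ attains its minimum at an interior point, where $\ell(c)=\ell$, and
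\be\label{legendre}
\Vq(\ell)=\min_{c\ge\sigma}\,[\,c\ell+J(c)\,].
\ee
This function is increasing and concave. The force $\F=d\Vq/d\ell$, where it exists, equals the minimizing $c$. From (\ref{loglaw}) we obtain the long distance law expected from \cite{KSS},
\be\label{long}
\F=\sigma+O(e^{-m\ell}),\qquad \Vq=\sigma\ell+{\rm const}+O(e^{-m\ell}).
\ee

To summarize, \emph{an RG flow at $T=0$ gives an area law for quarks on its boundary if and only if the dilaton exceeds $\phi_0$ somewhere and, in addition, either the boundary is AdS or $k<2/3$.} In particular, the ascending AdS flow confines for every $k$.

\subsection{Uniqueness and stability of the string}\label{S32}

We call a confining flow \emph{monotonic} if $dX/d\tau\le0$ for $0<z\le z_{min}$. The ascending AdS flow is monotonic, since there $X<0$ and $\nu<0$. In the integrable model
\be
\frac{d\log F_2}{d\tau}=\frac4a\,(X+a),
\ee
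so a decreasing $F_2$ implies $X+\nu<X+a\le0$. Hence for $k<2/3$ the middle solution is monotonic, and so is (\ref{trig}) with $\delta\ge\pi/2$.

On a monotonic flow $-1/2<X\le0$ for $z<z_{min}$, and (\ref{hz}) gives $h_{zz}>0$. Moreover $h_{zz}(z_{min})=m^2$, and $h_{zz}\to\infty$ at the boundary by (\ref{UV2}). Therefore
\be
\omega_0^2=\min_{0<z\le z_{min}}h_{zz}>0 .
\ee
It follows that $G$ strictly decreases with $\Ve$. By (\ref{length}), $\ell(c)$ then falls strictly from $\infty$ to $0$.

Next we perturb the string by $z\to z(x)+\eta(t,x)$ and by transverse displacements $\vec b(t,x)$. We impose Dirichlet conditions, i.e.\ we take the closure of perturbations supported away from the ends. Put $n=\sqrt{1+z_x^2}=\Ve/c$. The second order terms of the static energy density that contain $\eta$ are
\be
\frac c2\Big[n^2(h_{zz}+h_z^2)\eta^2+h_zz_x(\eta^2)_x+\frac{\eta_x^2}{n^2}\Big].
\ee
We integrate the middle term by parts, using the equation of motion $z_{xx}=n^2h_z$. Adding the kinetic and transverse terms, we get the quadratic Nambu--Goto action
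\be
\mathcal S^{(2)}_{NG}=\frac c2\int dt\,dx\Big[\eta_t^2-\frac{\eta_x^2}{n^2}-h_{zz}\eta^2+n^2\vec b_t^{\,2}-\vec b_x^{\,2}\Big].
\ee
Its energy is positive, and the modes of $\eta$ have $\omega^2\ge\omega_0^2$.

Thus \emph{on a monotonic flow there is exactly one smooth connected string for each $\ell>0$. It is a global minimum of the energy and is linearly stable, with a radial gap that is uniform in $\ell$.}

Monotonicity cannot be omitted. In Appendix~\ref{AppB} we show that for each $0<\delta<\pi/2$, and $k$ close enough to $2/3$ from below, the flow (\ref{trig}) has at least three strings for a range of $\ell$, and its force has a jump.

\subsection{The Cornell potential}

From (\ref{hz}) and (\ref{UV2}), $G\simeq{\rm const}\cdot\Ve^{-(1+2a_0)/2}$ near the boundary. For a Chamblin--Reall boundary (\ref{length}) then gives
\be
\F\simeq{\rm const}\cdot\ell^{-4/(2+3k)},\qquad \ell\to0 .
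\ee
So no choice of the parameters of the middle solution yields a Coulomb term. The only candidate is the ascending AdS flow, to which we now turn.

Let $L_s=Le^{2\phi_0/3}$ be the string frame AdS radius, and let
\be
\kappa=L_s^2\Big(\int_0^{\pi/2}\sqrt{\cos\psi}\,d\psi\Big)^2=\frac{8\pi^3L_s^2}{\Gamma(1/4)^4}
\ee
be the usual Coulomb coefficient \cite{Wilson}. For $z<z_{min}$ put $\xi=-X$ and $\rho=2G\sqrt{\Ve}/L_s$. By (\ref{flow}) and (\ref{hz}),
\be\label{rho}
\rho=\frac{e^{2\phi/3}}{L_sH(1-2\xi)}=\frac1{1-2\xi}\exp\int_{-\infty}^\tau2\xi(1-2\xi)\,d\tau .
\ee
Formula (\ref{length}) with $c=\F$ becomes
\be\label{avg}
\ell\sqrt{\F/\kappa}=\langle\rho\rangle .
\ee
Here $\rho$ is taken at $\Ve=\F/\cos\psi$ and averaged over $0<\psi<\pi/2$ with the normalized weight $\sqrt{\cos\psi}$.

Since $\xi$ grows from $0$ to $1/2$, $\rho$ grows from $1$ towards the IR. Hence the effective coupling $\ell^2\F$ increases strictly with $\ell$. Since $\xi=O(e^{\Delta\tau})$, we also have $\rho=1+O(\Ve^{-\Delta/2})$, so that
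\be\label{short}
\F=\frac\kappa{\ell^2}\big(1+O(\ell^\Delta)\big),\qquad \ell\to0 .
\ee
In Appendix~\ref{AppA} we prove that
\be\label{rhobound}
\rho^{-2}\ge1-\sigma^2/\Ve^2 .
\ee
Inserting this in (\ref{avg}) gives $1<\ell^2\F/\kappa<(1-\sigma^2/\F^2)^{-1}$. The second inequality reads $\F<\sigma^2/\F+\kappa/\ell^2$, and we know that $\F>\sigma$. Therefore \emph{for every potential of the class the ascending AdS flow obeys}
\be\label{cornell}
\max\Big(\sigma,\frac\kappa{\ell^2}\Big)<\F(\ell)<\sigma+\frac\kappa{\ell^2}\qquad\text{for all }\ell>0 .
\ee
The force has both limits of the Cornell force and is never below half of it. The constants can be tuned independently: $\kappa$ is fixed by $L_s^2/\alpha'$, and $\sigma$ by the scale of the flow. Exact equality with the Cornell force is impossible for any flow of the class, by (\ref{long}).

{\bf The integrable case.} For the solutions (\ref{trig}),
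\be\label{Vtrig}
\Ve=L_s^2\Lambda^2S_1^{-p}S_2^{-q},\quad dz=\frac{\Omega^3d\theta}{4\Lambda},\quad p=\frac{1-2a}{2(1-a^2)},\quad q=\frac{a(2-a)}{2(1-a^2)} .
\ee
At $\delta=0$ the tension is the value of $\Ve$ at the unique root in $(0,\pi)$ of
\be
2(2-3k)\cot(3k\theta/4)+(8-3k)\cot\theta=0 .
\ee
For $k=2/3$ everything is explicit. Here $p=0$ and $q=1/2$, so $\sigma=L_s^2\Lambda^2$ and $m=4\Lambda$. With $y=\sigma^2/\Ve^2=\sin\theta$ one finds
\be
\rho=\frac{\cos(\theta/2)}{\cos\theta}=\frac12\Big(\frac1{\sqrt{1-y}}+\frac1{\sqrt{1+y}}\Big).
\ee
The average (\ref{avg}) is now a sum of two Euler integrals. Integrating $d\Vq=\F d\ell$ term by term, we obtain the potential at all distances, parametrized by $\F\in(\sigma,\infty)$:
\begin{align}
\ell&=\frac12\sqrt{\frac\kappa\F}\;\sum_\pm{}_2F_1\Big(\frac12,\frac34;\frac54;\pm\frac{\sigma^2}{\F^2}\Big),\label{exact1}\\
\Vq&=-\frac12\sqrt{\kappa\F}\;\sum_\pm{}_2F_1\Big(\frac12,-\frac14;\frac14;\pm\frac{\sigma^2}{\F^2}\Big)+{\rm const}.\label{exact2}
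\end{align}

{\bf The IR singularity.} The flows (\ref{trig}), like the middle solution, end where $V\to+\infty$. They violate Gubser's criterion that $V$ be bounded above on the solution \cite{Gubser}. The Wilson loop does not depend on this. Choose $\phi_1$ slightly above $\phi(z_{min})$ and continue $X(\phi)$ smoothly to all $\phi>\phi_1$, with values in $(-1,-1/2)$. Define $H$ by $d\log H/d\phi=-\frac43X$ and put $\tilde V=-12H^2(1-X^2)$. This gives a solution for a potential $\tilde V$ which is negative everywhere and equals $V$ for $\phi\le\phi_1$. Its $\Ve$ still increases beyond $z_{min}$, so (\ref{legendre}) is unchanged.

\section{Wilson loops in holographic RG flows at finite temperature}\label{S4}

For black branes it is convenient to use
\be
\zeta=1-f,\qquad U=e^{4(\A_h-\A)} .
\ee
Both run from $0$ at the boundary to $1$ at the horizon. Equations (\ref{eom1}) give
\be\label{U}
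U_\zeta=\frac{e^{\A_h}H}{\pi T},\qquad dz=\frac{U^{-3/4}d\zeta}{4\pi T\sqrt f}.
\ee
Since $H$ does not decrease towards the horizon, \emph{$U(\zeta)$ is convex}. The AdS black brane has $U=\zeta$. With $M=U/U_\zeta$ we also have
\be\label{M}
M_\zeta=1-X^2,\qquad -h_\zeta=\frac1{2f}+\frac{1+2X}{2M}.
\ee
These relations hold for any $V$.

\subsection{Deconfinement and an upper bound on the screening length}\label{S41}

Let $V$ obey (A) and (B). The horizon is at $u=+\infty$, where $\dot\A,\dot\phi\to0$ and $\dot h\to-\mu$. The convex function $|\phi-\phi_0|$ is bounded there, so it does not increase with $u$. By Sec.~\ref{S22} there are two possibilities. Either $\phi\equiv\phi_0$, which is the AdS black brane, or $\phi$ grows from $-\infty$ and does not exceed $\phi_0$. In the second case $\phi<\phi_0$ at all finite $u$. Otherwise $\phi=\phi_0$ on a half-line, and then everywhere by uniqueness for (\ref{harm}).

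In the second case (\ref{harm}) gives
\be\label{ddh}
\ddot\A>0,\qquad \ddot\phi=-3\nu\ddot\A,\qquad \ddot h=2(1-2\nu)\ddot\A .
\ee
Integrating from the horizon, we see that $-X=\int_u^\infty\nu\ddot\A\,du\big/\int_u^\infty\ddot\A\,du$ lies in $(0,a)$. So $\phi$ strictly increases with $u$ and $\nu$ strictly decreases. Hence $\ddot h$ changes sign at most once, from negative to positive. Where $\ddot h\ge0$ we have $\dot h<-\mu$, and before that $\dot h$ strictly decreases.

Thus \emph{for every black brane of the class, $\Ve$ has at most one critical point, and it is a maximum.} Since $\Ve$ vanishes at the horizon, there is no confining string, not even a metastable one. This proves, for all parameters, the behaviour seen in the plots of \cite{GN}.

Now let $k<2/3$, so that $0\le-X<a<1/2$ in both cases. Convexity gives $M\le\zeta$, and then (\ref{M}) gives $M\ge(1-a^2)\zeta$. Using $\log U=-\int_\zeta^1d\zeta/M$, we obtain
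\be
U^{-3/4}\le\zeta^{-\frac3{4(1-a^2)}}\le\frac1\zeta,\qquad -h_\zeta\ge\frac1{2f}+\frac{1-2a}{2\zeta}\ge\frac{1-2a}{2\zeta f}.
\ee
So the boundary is at finite $z$, and $\Ve$ falls monotonically from infinity. By (\ref{U}), $G\le[2\pi T(1-2a)]^{-1}$. Formula (\ref{length}) shows that a pair at rest has screening length
\be\label{upper}
\ell_s=\sup_c\ell(c)\le\frac1{(2-3k)\,T}.
\ee

\subsection{The lower bound on the screening length}\label{S42}

Here $V$ is arbitrary. We consider any black brane (\ref{metric}), with a boundary as defined in Sec.~\ref{S2}, such that
\begin{itemize}
\item[(i)] $\phi$ does not decrease towards the horizon;
\item[(ii)] the plasma is deconfined, in the sense that $h_\zeta<0$ everywhere;
\item[(iii)] $\int dz/\Ve$ converges at the boundary, so that strings end there at finite $\vec x$.
\end{itemize}
By Sec.~\ref{S41}, these conditions hold for all black branes of our class with $k<2/3$.

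We use the configuration of \cite{LRW}. The pair is at rest in the $(x_1,x_3)$ plane, and the plasma moves along $x_3$ with velocity $v$. Put
\be
f_v=1-\frac\zeta{1-v^2},\qquad D=e^{-8\phi/3}.
\ee
After boosting (\ref{metric}), the action of a stationary string per unit time is proportional to
\be
\int\sqrt{\frac{f_v(dx_1^2+dz^2)+f\,dx_3^2}{DU}} .
\ee
We write the conserved momenta along $x_1$ and $x_3$ as $c\sin\chi$ and $c\cos\chi$, with $0\le\chi\le\pi/2$, and define
\be
N=\frac{\sin^2\chi}{f_v}+\frac{\cos^2\chi}f .
\ee
The string turns at a point $\zeta_*\in(0,1-v^2)$ where $c^2NDU=1$. We mark values at this point by a star. Solving the conservation laws for $dx_1/dz$ and $dx_3/dz$ and using (\ref{U}), we find the separation vector
\be\label{vector}
\binom{\ell_1}{\ell_3}=\frac1{2\pi T}\int_0^{\zeta_*}\binom{\sin\chi/f_v}{\cos\chi/f}\sqrt{\frac{f_v}f}\;\frac{U^{-1/4}\,d\zeta}{\sqrt{N_*U_*D_*/D-NU}} .
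\ee

The function $fN=\cos^2\chi+(f/f_v)\sin^2\chi$ is positive and non-decreasing in $\zeta$. By (ii), $NDU\propto fN/\Ve^2$ has a positive derivative. So the last radicand in (\ref{vector}) is positive and has a simple zero at $\zeta_*$. Together with (iii), this shows that the string exists for all $(\zeta_*,\chi)$ and that (\ref{vector}) is finite and continuous in $\chi$. The screening length $\ell_s(T,v,\vartheta)$ is the supremum of the lengths of those vectors (\ref{vector}) that make the angle $\vartheta$ with the $x_3$ axis. The $\mathcal N=4$ values $\ell_1^0,\ell_3^0$ are given by (\ref{vector}) with $U=\zeta$ and constant $D$.

{\bf Comparison at equal $\zeta_*$ and $\chi$.} Convexity of $U$ with $U(0)=0$, $U(1)=1$ implies that $U\le\zeta$ and that the slope $(1-U)/(1-\zeta)$ is non-decreasing. Hence
\be
N(\zeta-U)=fN\cdot\Big(\frac{1-U}{1-\zeta}-1\Big)
\ee
is a product of two non-negative non-decreasing functions, and is non-decreasing. By (i), $D_*/D\le1$. Therefore, for $\zeta<\zeta_*$,
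\be
N_*U_*\frac{D_*}D-NU\le N_*U_*-NU\le N_*\zeta_*-N\zeta .
\ee
We also have $U^{-1/4}\ge\zeta^{-1/4}$. The integrand in (\ref{vector}) is thus at least its AdS value at every point, and
\be\label{compare}
\ell_1(\zeta_*,\chi)\ge\ell_1^0(\zeta_*,\chi),\qquad \ell_3(\zeta_*,\chi)\ge\ell_3^0(\zeta_*,\chi).
\ee
Taking $\chi=0$ and $\chi=\pi/2$ proves (\ref{ESbound}) for $\vartheta=0$ and $\vartheta=\pi/2$.

{\bf Comparison at equal angle.} For other angles the two vectors in (\ref{compare}) need not be parallel. Fix $\zeta_*$. In AdS the radicand is $P\sin^2\chi+Q\cos^2\chi$, where
\be
P=\frac{\zeta_*}{f_{v*}}-\frac\zeta{f_v}>0,\qquad Q=\frac{\zeta_*}{f_*}-\frac\zeta f>0 .
\ee
The integrands of $\ell_1^0$ and $\ell_3^0$ depend on $\chi$ only through $(P+Q\cot^2\chi)^{-1/2}$ and $(Q+P\tan^2\chi)^{-1/2}$, respectively. So $\ell_1^0$ increases with $\chi$ and $\ell_3^0$ decreases.

Take any AdS string $(\zeta_*,\chi_0)$ with angle $0<\vartheta<\pi/2$. The direction of (\ref{vector}) turns continuously from the $x_3$ axis at $\chi=0$ to the $x_1$ axis at $\chi=\pi/2$. Hence some string $(\zeta_*,\chi)$ in our background has the same angle $\vartheta$. By (\ref{compare}),
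\be
\begin{aligned}
\ell_1(\zeta_*,\chi)&\ge\ell_1^0(\zeta_*,\chi)\ge\ell_1^0(\zeta_*,\chi_0)&&\text{if }\chi\ge\chi_0,\\
\ell_3(\zeta_*,\chi)&\ge\ell_3^0(\zeta_*,\chi)\ge\ell_3^0(\zeta_*,\chi_0)&&\text{if }\chi\le\chi_0 .
\end{aligned}
\ee
The two separation vectors are parallel and have positive components. Either inequality therefore shows that ours is at least as long. Taking the supremum over AdS strings, we conclude that \emph{the bound (\ref{ESbound}) holds for all $v$ and $\vartheta$ on every black brane obeying (i)--(iii).}

The proof uses only the equation for $f$ in (\ref{eom1}) and the null energy condition $H_w\le0$. So it applies to any number of scalars with positive kinetic terms. It also applies if the string couples to the Einstein metric, the other option considered in \cite{ES}. Then $D=1$, condition (i) is not needed, (ii) is automatic, and (iii) holds for an AdS boundary. In that version (\ref{ESbound}) holds for every asymptotically AdS Einstein-scalar black brane of the form (\ref{metric}).

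For a pair at rest $T\ell_s^{\mathcal N=4}\approx0.28$ \cite{LRW}. In our class with $k<2/3$, and in particular for the black branes of \cite{AGP,GN}, we thus have at $v=0$
\be
T\ell_s^{\mathcal N=4}\le T\ell_s\le\frac1{2-3k}.
\ee

{\bf Condition (i) cannot be dropped.} Consider the Chamblin--Reall black brane \cite{CR} with $V\propto-e^{-4\phi/3}$. It has $X=1/2$ and $U=\zeta^{4/3}$, and it obeys (ii) and (iii). From (\ref{U}) and (\ref{M}),
\be
G=\frac{3\sqrt f}{2\pi T(3+5f)}\le\frac3{4\sqrt{15}\,\pi T}.
\ee
At $v=0$, (\ref{length}) gives $T\ell_s\le3/(4\sqrt{15})<0.2$, which violates (\ref{ESbound}).

\section{Conclusion}

We have determined which RG flows confine in 5d dilaton gravity with a potential obeying (A) and (B). For the integrable model this recovers the conclusions of \cite{GN} on the hyperbolic solutions and extends them to all flows. The confining flow with an AdS boundary exists for all $0<k<4/3$. It is the only flow that is Coulombic at short distances and linear at long ones. Its force obeys (\ref{cornell}), and for $k=2/3$ its potential is given by (\ref{exact1})--(\ref{exact2}). Its strings, and those of the confining middle solution, are unique and stable.

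At finite temperature no black brane of the class confines. For an arbitrary dilaton potential we have proved the bound of Ewerz and Schade under conditions (i)--(iii), and shown that it can fail if the coupling decreases towards the horizon.

All these results concern classical probe strings. We have not studied the stability of the backgrounds themselves, nor the meson spectrum, which was also proposed in \cite{GN}. It would be interesting to find what replaces (\ref{ESbound}) at finite density or in an anisotropic plasma, where the equation for $f$ changes.

\appendix

\section{Proof of the inequality (\ref{rhobound})}\label{AppA}

On the ascending AdS flow $\nu<0$, so (\ref{flow}) gives $d\tau/d\xi\le[4\xi(1-\xi^2)]^{-1}$ for $0<\xi<1/2$. Put
\be
r^2=\frac{3(1-\xi)}{1+\xi},\qquad 1<r<\sqrt3 .
\ee
From (\ref{rho}),
\be
\rho^{-2}\ge(1-2\xi)^2\exp\Big(-\int_0^\xi\frac{1-2s}{1-s^2}\,ds\Big)=\frac{(1-2\xi)^2}{(1-\xi)^{1/2}(1+\xi)^{3/2}}=\frac{\sqrt3\,(r^2-1)^2}{4r}.
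\ee
Since $dh/d\tau=-2(1-2\xi)$, we have in the same way
\be
\frac{\sigma^2}{\Ve^2}\ge\exp\Big(-\int_\xi^{1/2}\frac{1-2s}{s(1-s^2)}\,ds\Big)=\frac{3\sqrt3\,\xi(1-\xi)^{1/2}}{(1+\xi)^{3/2}}=\frac{r(3-r^2)}2 .
\ee
Thus $1-\sigma^2/\Ve^2\le\frac12(r-1)^2(r+2)$, and
\be
\frac{\rho^{-2}}{1-\sigma^2/\Ve^2}\ge\frac{\sqrt3}2\Big(1+\frac1{r(r+2)}\Big).
\ee
The right-hand side decreases with $r$ and equals $1$ at $r=\sqrt3$. This proves (\ref{rhobound}).

\section{Confining flows with a jump of the force}\label{AppB}

Take (\ref{trig}) with fixed $0<\delta<\pi/2$, and let $a\to1/2$ from below. Constant rescalings of $\Ve$ and $z$ do not affect the monotonicity of $\ell(c)$. By (\ref{Vtrig}) we may therefore put
\be
\Ve=S_1^{-p}S_2^{-q},\qquad dz=S_1^{\beta-1}S_2^{\frac{3a^2}{4(1-a^2)}}d\theta,\qquad \beta=\frac{1-4a^2}{4(1-a^2)} .
\ee
In the limit $\beta\to0$, $p/\beta\to1$ and $q\to1/2$. On compact subsets of $(0,\pi-\delta)$, $\Ve$ converges with its derivative to $S_2^{-1/2}$. This function falls from $c_0=(\sin\delta)^{-1/2}>1$ to $1$ on $(0,\pi/2-\delta)$.

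Fix $c\in(1,c_0)$. Let $\theta_c$ be the point of this interval where $S_2^{-1/2}=c$, and fix $0<\theta_1<\min(1,\theta_c)$. For $a$ near $1/2$ we have $c>\sigma$. The turning point tends to $\theta_c$, and between $\theta_1$ and the turning point $d\Ve/d\theta$ stays away from zero. So the contribution of $\theta>\theta_1$ to $\ell(c)$ remains bounded.

For $\theta<\theta_1$ we have $\Ve\ge\Ve(\theta_1)$ by Sec.~\ref{S31}, so $c/\sqrt{\Ve^2-c^2}$ is uniformly bounded. In the variable $s=\theta^\beta$ the factor $\beta\,dz/ds$ is also uniformly bounded. At fixed $s\in(0,1)$ one has $\theta\to0$, $\Ve\to c_0/s$ and $\beta\,dz/ds\to(\sin\delta)^{1/4}$. Dominated convergence gives
\be
\lim_{a\to1/2}\beta\,\ell(c)=2(\sin\delta)^{1/4}\int_0^1\frac{c\,s\,ds}{\sqrt{c_0^2-c^2s^2}}=\frac{2(\sin\delta)^{1/4}\,c}{c_0+\sqrt{c_0^2-c^2}} .
\ee

The limit increases strictly with $c$. So for fixed $1<c_1<c_2<c_0$ and $a$ close enough to $1/2$ we have $\ell(c_1)<\ell(c_2)$. Since $\ell(c)$ runs from $\infty$ to $0$, each distance between $\ell(c_1)$ and $\ell(c_2)$ is realized by at least three strings. If the concave function (\ref{legendre}) were differentiable everywhere, $\F$ would fall continuously from $\infty$ to $\sigma$. Its inverse $\ell(c)$ would then be decreasing, which it is not. Hence $\F$ has a jump. This is the swallowtail behaviour found in other backgrounds in \cite{NPR}.

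\begin{thebibliography}{99}
\bibitem{AdSCFT} J.~M.~Maldacena, hep-th/9711200; S.~S.~Gubser, I.~R.~Klebanov and A.~M.~Polyakov, hep-th/9802109; E.~Witten, hep-th/9802150.
\bibitem{dBVV} J.~de Boer, E.~Verlinde and H.~Verlinde, \emph{On the holographic renormalization group}, hep-th/9912012.
\bibitem{GKN} U.~G\"ursoy and E.~Kiritsis, \emph{Exploring improved holographic theories for QCD: Part I}, arXiv:0707.1324; U.~G\"ursoy, E.~Kiritsis and F.~Nitti, \emph{Part II}, arXiv:0707.1349.
\bibitem{AGP} I.~Ya.~Aref'eva, A.~A.~Golubtsova and G.~Policastro, \emph{Exact holographic RG flows and the $A_1\times A_1$ Toda chain}, arXiv:1803.06764.
\bibitem{GN} A.~A.~Golubtsova and V.~H.~Nguyen, \emph{Wilson loops in exact holographic RG flows at zero and finite temperature}, arXiv:1906.12316.
\bibitem{Wilson} J.~M.~Maldacena, \emph{Wilson loops in large $N$ field theories}, hep-th/9803002; S.-J.~Rey and J.-T.~Yee, hep-th/9803001.
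\bibitem{KSS} Y.~Kinar, E.~Schreiber and J.~Sonnenschein, \emph{$Q\bar Q$ potential from strings in curved spacetime -- classical results}, hep-th/9811192.
\bibitem{ASS} S.~D.~Avramis, K.~Sfetsos and K.~Siampos, \emph{Stability of strings dual to flux tubes between static quarks in $\mathcal N=4$ SYM}, hep-th/0612139.
\bibitem{AS} R.~E.~Arias and G.~A.~Silva, \emph{Wilson loops stability in the gauge/string correspondence}, arXiv:0911.0662.
\bibitem{NPR} C.~N\'u\~nez, M.~Piai and A.~Rago, \emph{Wilson loops in string duals of walking and flavored systems}, arXiv:0909.0748.
\bibitem{GubserKS} S.~S.~Gubser, \emph{Dilaton-driven confinement}, hep-th/9902155; A.~Kehagias and K.~Sfetsos, hep-th/9902125.
\bibitem{thermal} S.-J.~Rey, S.~Theisen and J.-T.~Yee, hep-th/9803135; A.~Brandhuber, N.~Itzhaki, J.~Sonnenschein and S.~Yankielowicz, hep-th/9803137.
\bibitem{LRW} H.~Liu, K.~Rajagopal and U.~A.~Wiedemann, hep-ph/0607062 and hep-ph/0612168.
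\bibitem{ES} C.~Ewerz and K.~Schade, \emph{Screening in strongly coupled plasmas: universal properties from strings in curved space}, arXiv:1010.1138; \emph{Applications of holography to strongly coupled plasmas}, arXiv:1307.6161.
\bibitem{Schade} K.~Schade, PhD thesis, Heidelberg University (2012).
\bibitem{Ageev} D.~S.~Ageev, \emph{Holographic drag force and the entanglement membrane: geometric reconstruction and information spreading}, arXiv:2611.13088.
\bibitem{KNP} E.~Kiritsis, F.~Nitti and L.~Silva Pimenta, \emph{Exotic RG flows from holography}, arXiv:1611.05493.
\bibitem{CR} H.~A.~Chamblin and H.~S.~Reall, \emph{Dynamic dilatonic domain walls}, hep-th/9903225.
\bibitem{Gubser} S.~S.~Gubser, \emph{Curvature singularities: the good, the bad, and the naked}, hep-th/0002160.
\end{thebibliography}

\end{document}
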